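\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\relu}{ReLU}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{\textbf{Tight Bounds for Property Testing of ReLU Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj and Sohler showed that $O(\eps^{-6}\ln^2(1/\eps))$ queries to the weights of a ReLU network with one hidden layer suffice to test whether it computes the constant $0$-function or is $(\eps,\delta)$-far from doing so. We determine the size-independent query complexity of this task up to a constant factor, in both parameters and against adaptive testers. It is
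\[
\Theta\Big(\eps^{-2}\cdot\min\Big\{\ln\tfrac1{\eps\delta},\ \eps^{-2}\Big\}\Big).
\]
For exponentially small $\delta$, the bound $\Theta(\eps^{-4})$ also holds for near constant functions with any number of outputs, where the previous bound was $\widetilde O(\eps^{-13})$. For $\ell$ hidden layers we improve $\widetilde O(\eps^{-8\ell^2-1})$ to $O_\ell(\eps^{-4\ell})$, and we prove that the exponent must grow linearly with $\ell$.

Our main tool is a potential function that bounds the power of adaptive queries to a planted partition. It also shows that estimating Max-Cut in the adjacency matrix model takes $\Omega(\eps^{-4})$ adaptive queries. This is optimal and improves a recent $\Omega(\eps^{-3})$ bound.
\end{abstract}

\section{Introduction}

A property tester inspects a small part of an object and decides whether the object has a property or is far from having it. Czumaj and Sohler \cite{CS25} applied this idea to \emph{networks that compute}: the tester reads individual weights, while the property concerns the computed function. A network is \emph{$(\eps,\delta)$-far} from a function if, however we change an $\eps$-fraction of the weights in each layer, it still errs on more than a $\delta$-fraction of the inputs.

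Their main result is that, for ReLU networks with $n$ inputs and $\delta\ge e^{-n/16}$, the constant $0$-function and the OR-function can be tested with a number of queries that does not depend on the size of the network. They extend this to multiple outputs and layers. Their lower bounds concern other models, such as one-sided and distribution-free testing, so the true cost of the basic task remained open.

\subsection{Overview of our results}

The table compares our bounds with those of \cite{CS25}, for constant success probability and a fixed number $\ell$ of hidden layers. The lower bounds hold for $\delta=e^{-n/16}$ and sufficiently large networks.

\begin{center}
\begin{tabular}{ccccc}
hidden layers & outputs & \cite{CS25} & our upper bound & our lower bound\\ \hline
$1$ & $1$ & $O(\eps^{-6}\ln^2\frac1\eps)$ & $O(\eps^{-4})$ & $\Omega(\eps^{-4})$\\[2pt]
$1$ & any & $O(\eps^{-13}\ln^2\frac1\eps)$ & $O(\eps^{-4})$ & $\Omega(\eps^{-4})$\\[2pt]
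$\ell$ & $1$ & $O(\eps^{-8\ell}\ln^4\frac1\eps)$ & $O(\eps^{-4\ell})$ & $\widetilde\Omega(\eps^{-(\ell-1)/2})$\\[2pt]
$\ell$ & any & $O(\eps^{-8\ell^2-1}\ln^4\frac1\eps)$ & $O(\eps^{-4\ell})$ & as for one output
\end{tabular}
\end{center}

For one hidden layer and one output we also find the exact dependence on $\delta$. For deep networks we determine the exponent only up to a constant factor.

\subsection{Related work}

\paragraph{Property testing.}
We know of no earlier improvement on the bounds of \cite{CS25}. The closest work is on estimating Max-Cut within $\pm\eps n^2$, a problem that goes back to \cite{GGR98}. Bender and Krauthgamer \cite{BK26}, Bei and Wu \cite{BW26}, and He \cite{He26} recently showed that $O(\eps^{-2})$ sampled vertices, and hence $O(\eps^{-4})$ queries, suffice. Their proofs use symmetrization and contraction, as do our upper bounds. Using a planted partition, \cite{BW26,He26} prove an $\Omega(\eps^{-4})$ bound for \emph{non-adaptive} algorithms, and \cite{He26} proves $\Omega(\eps^{-3})$ for adaptive ones. We use the same planted distribution, with a new analysis.

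\paragraph{Learning theory and nested estimation.}
Bounding Rademacher and Gaussian averages layer by layer is standard for neural networks \cite{BM02}. Our treatment of multiple outputs uses the idea of offset Rademacher averages \cite{LRS15}. The estimator in Lemma~\ref{lem:coin} is a multilevel Monte Carlo estimator \cite{Gil08} with random levels \cite{RG15} and adaptive inner sampling \cite{GH19}. The matching lower bound splits the information of an adaptive algorithm row by row, as Lee and Valiant \cite{LV21} do for coins. Repairing a network with nodes whose incoming weights all equal $1$ is an idea of \cite{CS25}.

\section{Property testing model}\label{sec:model}

We use the model of \cite{CS25}, with sums replaced by averages. For $a,b\in\R^d$ let $\ip ab=\frac1d\sum_ia_ib_i$ and $\|a\|_p=(\frac1d\sum_i|a_i|^p)^{1/p}$. Let $\relu(y)=\max\{y,0\}$.

A \emph{ReLU network} has layers of sizes $m_0=n,m_1,\dots,m_\ell,m_{\ell+1}=r$ and weight matrices $W_k\in[-1,1]^{m_{k+1}\times m_k}$. On input $x$ it computes
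\[
h_0=x,\qquad h_{k+1}=\relu(W_kh_k/m_k)\quad(0\le k<\ell),\qquad F_i(x)=\ip{w_i}{h_\ell},
\]
where $w_i$ is the $i$th row of $W_\ell$. Output bit $i$ is $1$ if and only if $F_i(x)>0$; the normalization does not affect it. For $x\in[0,1]^n$ all activations lie in $[0,1]$, and no layer increases $\|\cdot\|_1$-distances. When $\ell=r=1$ we write $m=m_1$ and $F(x)=\frac1m\sum_jw_j\relu\ip{a_j}x$.

The \emph{near constant function} $\bb\in\{0,1\}^r$ maps every nonzero $x\in\{0,1\}^n$ to $\bb$ and maps $0$ to $0$. For $r=1$ these are the $0$-function and the OR-function.

\begin{definition}
An \emph{$\eps$-modification} changes at most an $\eps$-fraction of the entries of each $W_k$, keeping them in $[-1,1]$. A network is \emph{$(\eps,\delta)$-far} from $\bb$ if every $\eps$-modification disagrees with $\bb$ on more than a $\delta$-fraction of $\{0,1\}^n$. A \emph{tester} queries weights, possibly adaptively. With probability at least $\frac23$ it accepts a network that computes $\bb$, and with probability at least $\frac23$ it rejects one that is $(\eps,\delta)$-far.
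\end{definition}

Repetition reduces the error to $\lambda$ at the cost of a factor $O(\ln(1/\lambda))$.

\paragraph{Sign convention.}
Throughout, we multiply $w_i$ by $-1$ whenever $\bb_i=1$. A network that computes $\bb$ then has $F_i(x)\le0$ for all $i$ and $x$. It is correct on $x$ if all $F_i(x)<0$, and wrong on $x$ if some $F_i(x)>0$. This lets us treat all $\bb$ at once.

\paragraph{Two simple facts.}
By Hoeffding's inequality, a uniform input satisfies $\Pr[\|x\|_1\le\frac14]\le e^{-n/8}$. Next, if $\ell=1$, an $\eps$-modification changes at most $\eps m$ entries of some $w_i$, and so changes that $F_i$ by at most $4\eps$ everywhere. Hence
\begin{equation}\label{eq:far}
\text{if $\ell=1$, all $F_i$ equal $F$, and $\Pr_x[F(x)>4\eps]>\delta$, then the network is $(\eps,\delta)$-far.}
\end{equation}

\section{Technical overview}

Below, $\eps_0>0$ is a small absolute constant.

\subsection{One hidden layer}

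Let $Q(\eps,\delta)$ be the least number of queries that suffices to test the $0$-function for $\ell=r=1$ and all $n,m$ with $\delta\ge e^{-n/16}$ and $\eps>1/m$. These are the hypotheses of \cite[Theorem~1]{CS25}.

\begin{theorem}\label{thm:main}
For $0<\eps\le\eps_0$ and $0<\delta\le\frac12$,
\[
Q(\eps,\delta)=\Theta\Big(\eps^{-2}\min\Big\{\ln\tfrac1{\eps\delta},\ \eps^{-2}\Big\}\Big).
\]
The same holds for the OR-function. Moreover, $O(\eps^{-4})$ non-adaptive queries suffice whenever $\frac1m<\eps<\frac12$ and $e^{-n/16}\le\delta<1$.
\end{theorem}

The main part of the lower bound holds for each individual size.

\begin{theorem}\label{thm:lower}
Let $\ell=1$, $\eps\le\eps_0$, $n\ge64$, $m\ge\eps^{-2}$ and $\delta\le e^{-n/20}$. For every $r$ and $\bb\in\{0,1\}^r$, every tester for $\bb$ makes $\Omega(\eps^{-2}\min\{n,\eps^{-2}\})$ queries.
\end{theorem}

We hide a weak rank-one signal in the first layer. The difficulty is that an adaptive tester may steer its queries towards entries that it can already predict. We follow the \emph{fourth} powers of all Fourier coefficients of the likelihood, with weights that decrease as queries are made. The weights can be chosen so that the weighted sum is a supermartingale, whichever entry is queried next. The same argument settles the adaptive complexity of Max-Cut.

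\begin{corollary}\label{cor:maxcut}
For $\eps\le\eps_0$ and $n\ge\eps^{-2}$, estimating the maximum cut of an $n$-vertex graph within $\pm\eps n^2$ with probability $\frac23$ requires $\Omega(\eps^{-4})$ adaptive adjacency queries.
\end{corollary}

\subsection{Multiple outputs and multiple hidden layers}

\begin{theorem}\label{thm:deep}
For every $\ell\ge1$ there is $C_\ell$ such that the following holds. If $\eps<\frac12$, $\delta\ge e^{-n/16}$ and $m_1,\dots,m_\ell\ge C_\ell\eps^{-2\ell}$, then every near constant function has a non-adaptive tester with $O_\ell(\eps^{-4\ell})$ queries.
\end{theorem}

No hypothesis here involves $r$, whereas \cite{CS25} require $\delta$ to grow linearly with $r$. Instead of testing outputs separately, we estimate the average cost of repairing an output.

\begin{theorem}\label{thm:deeplower}
Let $\ell\ge3$ and let $\eps$ be sufficiently small in terms of $\ell$. For infinitely many $n$ and all $\delta\le e^{-n/20}$, testing the $0$-function in networks with $m_0=\dots=m_\ell=n$ requires $\Omega_\ell(\eps^{-(\ell-1)/2}/\ln^2(1/\eps))$ queries.
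\end{theorem}

The hard network passes three numbers through its layers and checks that the third is the sum of the other two. The first layer adds a tiny random function to the third. The check prevents a modification from rounding small numbers to zero, so it must cancel the random function, which it is too weak to do.

\section{Organization of the rest of the paper}

Section~\ref{sec:upper} gives the testers of Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, the rest of Theorem~\ref{thm:main}, and Corollary~\ref{cor:maxcut}. Sections~\ref{sec:deep} and~\ref{sec:deeplower} prove Theorems~\ref{thm:deep} and~\ref{thm:deeplower}. Appendix~\ref{app} states the inequalities that we cite.

\section{\emph{One hidden layer}: Optimal testers}\label{sec:upper}

\subsection{If $(\eps,\delta)$-far then there are many bad inputs}

We start with a quantitative form of a lemma of \cite{CS25}.

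\begin{lemma}\label{lem:bad}
Let $\ell=r=1$, $\eps>1/m$ and $\delta\ge e^{-n/16}$. If the network is $(\eps,\delta)$-far, then $\Pr_x[F(x)\ge\eps/8]>\delta-\delta^2$.
\end{lemma}

\begin{proof}
Take the $\lfloor\eps m\rfloor\ge\eps m/2$ hidden nodes with the largest $w_j$. Set their incoming weights to $1$ and their outgoing weights to $-1$. Either all of them had $w_j\ge0$, or all remaining nodes have $w_j<0$. In both cases the new output value is at most $\max\{F(x),0\}-\frac\eps2\|x\|_1$. This is negative unless $F(x)\ge\eps/8$ or $\|x\|_1\le\frac14$, and the latter event has probability at most $\delta^2$.
\end{proof}

\subsection{Random sampling concentration}

The next lemma is uniform over all inputs, and we will use it for every layer of a deep network as well.

\begin{lemma}\label{lem:sample}
For $j\in[m]$ let $a_j\in[-1,1]^p$, $b_j\in[-1,1]^{p'}$ and $v_j(h)=\relu\ip{a_j}h\cdot b_j$. Suprema are over $h\in[0,1]^p$.
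\begin{enumerate}
\item[(a)] For independent uniform $J_1,\dots,J_t\in[m]$, $\E\sup\|\frac1t\sum_kv_{J_k}(h)-\frac1m\sum_jv_j(h)\|_1\le8/\sqrt t$.
\item[(b)] For independent $\xi_1,\dots,\xi_m\in[-1,1]$, $\E\sup\|\frac1m\sum_j(\xi_j-\E\xi_j)v_j(h)\|_1\le8/\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetrization it suffices to show $\E\sup\|\sum_{j\le t}\sigma_jv_j(h)\|_1\le4\sqrt t$ for any $t$ fixed terms and random signs $\sigma_j$. (In (b), absorb $\xi_j$ into $b_j$.) The norm is the supremum over $g\in[-1,1]^{p'}$ of $\sum_j\sigma_j\alpha_j\beta_j$, where $\alpha_j=\relu\ip{a_j}h$ and $\beta_j=\ip{b_j}g$. By contraction,
\begin{equation}\label{eq:rad}
\E\sup_h\sum_j\sigma_j\alpha_j\le\E\Big\|\sum_j\sigma_ja_j\Big\|_1\le\sqrt t,
\end{equation}
and the same bound holds for the $\beta_j$. Now write $\alpha\beta=\frac14(\alpha+\beta)^2-\frac14(\alpha-\beta)^2$. Since $y^2/4$ is $1$-Lipschitz on $[-2,2]$, contraction bounds each of the two resulting terms by $2\sqrt t$.
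\end{proof}

\subsection{A tester with $O(\eps^{-4})$ queries}\label{sec:quartic}

Let $t=\lceil(500/\eps)^2\rceil$. Sample a set $S$ of $\min\{t,n\}$ inputs without replacement, and $t$ hidden nodes with replacement. Let $\hat F$ be $F$ with both averages taken over the samples. \textbf{Reject} if and only if $\hat F(x)>\eps/16$ for some $x\in\{0,1\}^n$. This takes at most $t^2+t$ queries.

For the analysis, let $F^S$ be the function in which only the inputs are sampled. Then $F^S(x)=\frac n{|S|}F(x_S)$, where $x_S$ is $x$ with the bits outside $S$ set to zero. Lemma~\ref{lem:sample}(a) gives $\E\max_x|\hat F(x)-F^S(x)|\le8/\sqrt t$. For fixed $x$, the variance of a sample mean gives $\E|F^S(x)-F(x)|\le1/\sqrt t$.

If $F\le0$ everywhere, then $F^S\le0$ everywhere. If the network is far, Lemma~\ref{lem:bad} gives a fixed $x$ with $F(x)\ge\eps/8$. In both cases Markov's inequality bounds the error probability by $\frac{9/\sqrt t}{\eps/16}<\frac13$.

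\subsection{A faster tester for larger $\delta$}

We first show how to estimate the value of one node. The plain multilevel estimator would cost $L^2$ samples here; a screening step saves a factor $L$.

\begin{lemma}\label{lem:coin}
Given an integer $L\ge1$ and independent samples in $[-1,1]$ with unknown mean $b$, one can compute $Y$ with $|\E Y-\relu(b)|=O(2^{-L})$ and $\E Y^2=O(1)$, using $O(L)$ samples in expectation.
\end{lemma}

\begin{proof}
Let $T=2^S$ be the least power of two with $T\ge L$. Every mean below uses fresh samples. Let $I_k$ indicate that the mean of $T4^k$ samples exceeds $2^{-k}$, so that $I_0=0$. For $1\le k\le L$ let $Z_k=B_k(I_k-I_{k-1})$, where $B_k$ is the mean of $4^k$ samples. By Hoeffding's inequality,
\[
\sum_k\E Z_k=b\Pr[I_L=1]=\relu(b)+O(2^{-L}).
\]
Put $\beta=2^kb$. We have $4^k\E Z_k^2\le(1+\beta^2)\Pr[I_k\ne I_{k-1}]$. This is $O(1)$ if $\beta\in[\frac12,4]$. Otherwise the probability is at most $2e^{-\Omega(T(1+\beta^2))}$, so $4^k\E Z_k^2=O(e^{-\Omega(T)})$.

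Before computing $Z_k$, set $U_k=1$ and run stages $s=1,\dots,S$. Stage $s$ takes the mean of $200\cdot2^s4^k$ samples. If $2^k$ times this mean lies in $[\frac14,8]$, we continue. If not, with probability $\frac14$ we multiply $U_k$ by $4$ and continue, and with probability $\frac34$ we set $U_k=0$ and skip both the remaining stages and $Z_k$. Then $\E U_k=1$ and $\E U_k^2=\prod_s(1+3\pi_s)$, where $\pi_s$ is the probability of missing the interval in stage $s$. The product is always at most $T^2$. It is $O(1)$ if $\beta\in[\frac12,4]$, since then $\pi_s\le2e^{-\Omega(2^s)}$. As this case occurs for at most four $k$,
\[
\sum_k4^k\E(U_kZ_k)^2=O(1+LT^2e^{-\Omega(T)})=O(1).
\]
If $\beta\notin[\frac18,16]$, each stage is survived with probability at most $\frac38$, so $U_kZ_k$ costs $O(4^k)$ samples in expectation. For the at most eight other $k$ it costs $O(T4^k)$.

Finally, select each $k$ independently with probability $4^{-k}$, and let $Y$ be the sum of $4^kU_kZ_k$ over the selected $k$. Its mean is $\sum_k\E Z_k$, its variance is $O(1)$, and its expected cost is $O(L+T)$.
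\end{proof}

\begin{lemma}\label{lem:fast}
For $\delta\le\frac12$ and $\eps<\frac12$ we have $Q(\eps,\delta)=O(\eps^{-2}\ln\frac1{\eps\delta})$, and likewise for the OR-function.
\end{lemma}

\begin{proof}
Draw a list $X$ of $N=\lceil10/\delta\rceil$ uniform inputs. If the network is far, then by Lemma~\ref{lem:bad} some $x\in X$ has $F(x)\ge\eps/8$ with probability at least $1-e^{-5}$. It therefore suffices to estimate all $F(x)$, $x\in X$, within $\eps/20$ with probability $0.9$, and to reject if an estimate exceeds $\eps/16$. Let $o=\frac12\one$ and $\Delta(x)=F(x)-F(o)$.

We have $F(o)=\frac1{2m}\sum_jw_j\relu\ip{a_j}\one$. Apply Lemma~\ref{lem:coin}, with $L=\log_2(1/\eps)+O(1)$, to $O(\eps^{-2})$ random rows. By Chebyshev's inequality this gives $F(o)$ within $\eps/40$ with probability $0.98$. Stopping at $100$ times the expected cost adds $0.01$ to the error probability and leaves $O(\eps^{-2}\ln\frac1\eps)$ queries.

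Next, $\Delta(x)=\frac1m\sum_j\varphi_j(\ip{a_j}{x-o})$, where each $\varphi_j$ is $1$-Lipschitz and $\varphi_j(0)=0$. Let $\zeta=\sqrt{\ln(2N)/n}$. For every vector $a$, the maximal inequality for subgaussian variables gives $\E\max_{x\in X}|\ip a{x-o}|\le\zeta\|a\|_2$. If $\zeta\le\eps/1000$, we estimate $\Delta$ by $0$. Otherwise we read $t=\lceil(4000\zeta/\eps)^2\rceil$ random rows and their output weights, and average over them. This takes $t(n+1)=O(\eps^{-2}\ln\frac1\delta)$ queries. By symmetrization and contraction the expected maximum error is at most $4\zeta\,\E\|\frac1t\sum_k\sigma_ka_{J_k}\|_2\le4\zeta/\sqrt t$. In both cases the expected maximum error is at most $\eps/1000$, so the maximum error is at most $\eps/40$ with probability $0.96$.
\end{proof}

\section{\emph{One hidden layer}: Lower bounds for adaptive testers}\label{sec:lower}

\subsection{Detecting a planted partition requires $\Omega(\theta^{-4})$ queries}

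Let $H=(V,E)$ be a complete or complete bipartite graph, with degrees $\Delta_v$. The product $D=\Delta_i\Delta_j$ is the same for all edges $\{i,j\}$. Every edge $e$ carries a sign $Y_e$, and a query reveals one sign. Under the \emph{null} distribution the signs are independent and uniform. Under the \emph{planted} distribution we draw $\sigma\in\{\pm1\}^V$ uniformly, and then draw the signs independently with means $\theta\sigma_e$. Here $0<\theta<1$ and $\sigma_S=\prod_{v\in S}\sigma_v$.

\begin{lemma}\label{lem:spike}
For every $C$ there is $c>0$ such that the following holds. If $\theta^4D\le C$, then the acceptance probabilities under the two distributions of any adaptive algorithm with $q\le c\theta^{-4}$ queries differ by at most $0.1$.
\end{lemma}

\begin{proof}
We may assume that the algorithm is deterministic and queries exactly $q\ge1$ distinct edges $e_1,\dots,e_q$. Put $\gamma=250\theta^2$. For $c$ small enough in terms of $C$,
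\begin{equation}\label{eq:budget}
\gamma\sqrt q\,\big(2+\ln(1+\sqrt{D/q})\big)\le\tfrac14 .
\end{equation}
For $S\subseteq V$ define
\[
Z_t(S)=\E_\sigma\Big[\sigma_S\prod_{s\le t}(1+\theta Y_{e_s}\sigma_{e_s})\Big].
\]
Then $Z_q(\emptyset)$ is the likelihood ratio of the transcript, $Z_0(S)$ is $1$ for $S=\emptyset$ and $0$ otherwise, and
\begin{equation}\label{eq:rec}
Z_t(S)=Z_{t-1}(S)+\theta Y_{e_t}Z_{t-1}(S\oplus e_t),
\end{equation}
where $\oplus$ is symmetric difference. From now on, expectations are under the null distribution.

\paragraph{Loads.}
Let $d_t(v)$ be the number of edges among $e_1,\dots,e_t$ that contain $v$. Put $\beta=\sqrt{q/D}$ and $g_t(v)=(d_t(v)+\beta\Delta_v)/\sqrt{\Delta_v}$. The query $e_t=\{i,j\}$ charges $g_t(j)/g_t(i)$ to $i$ and the reciprocal to $j$. Let $\lambda_t(v)$ be the total charged to $v$ up to time $t$. The $k$th charge to $i$ is at most
\[
\frac{d_q(j)}{\beta\sqrt D}+\frac{\beta\sqrt D}{k+\beta\Delta_i}.
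\]
The neighbors $j$ are distinct, so their degrees $d_q(j)$ sum to at most $2q$. Also $k\le\Delta_i$. Hence $\lambda_t(i)\le2\sqrt q+\sqrt q\ln(1+1/\beta)$, and $\gamma\lambda_t(i)\le1$ by \eqref{eq:budget}.

\paragraph{The potential.}
Let $n_t(S)$ count the edges among $e_1,\dots,e_t$ that lie inside $S$. With $0/0=0$, define
\[
\phi_t(S)=\gamma^2t\,(|S|+2)+\frac{n_t(S)}{|S|}+\gamma\sum_{v\in S}\lambda_t(v),
\qquad
\Psi_t=\sum_{S\subseteq V}e^{-\phi_t(S)}Z_t(S)^4 .
\]
We claim that $\Psi_t$ is a supermartingale. Condition on the first $t-1$ answers, which determine $e_t$ and $\phi_t$. Consider a pair of sets $S$ and $S'=S\oplus e_t$. Let $\kappa=\phi_t(S)-\phi_{t-1}(S)$ and $\kappa'=\phi_t(S')-\phi_{t-1}(S')$. Then
\begin{equation}\label{eq:weights}
|\phi_t(S)-\phi_t(S')|\le6,\qquad \kappa,\kappa'\ge2\gamma^2,\qquad \kappa\kappa'\ge\gamma^2 .
\end{equation}
The first inequality holds because adding one vertex to a set changes each of the three terms of $\phi_t$ by at most $1$. For the middle term, this uses $n_t(S)\le\binom{|S|}2$ and the fact that the new vertex brings at most $|S|$ edges. The second inequality comes from the first term of $\phi_t$. For the third there are two cases, up to exchanging $S$ and $S'$.
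\begin{itemize}
\item If $S$ is disjoint from $e_t$, then $\kappa\ge\gamma^2(|S|+2)$ and $\kappa'\ge1/(|S|+2)$.
\item If each set contains one endpoint of $e_t$, then $\kappa$ and $\kappa'$ are at least $\gamma$ times two reciprocal charges.
\end{itemize}

Let $a=e^{-\phi_t(S)/2}Z_{t-1}(S)^2$ and $b=e^{-\phi_t(S')/2}Z_{t-1}(S')^2$. By \eqref{eq:rec}, the conditional mean of $Z_t(S)^4$ is
\[
Z_{t-1}(S)^4+6\theta^2Z_{t-1}(S)^2Z_{t-1}(S')^2+\theta^4Z_{t-1}(S')^4,
\]
and symmetrically for $S'$. By \eqref{eq:weights}, the expected contribution of the pair to $\Psi_t$ is at most
\[
a^2+b^2+12e^3\theta^2ab+e^6\theta^4(a^2+b^2).
\]
Its contribution to $\Psi_{t-1}$ is
\[
e^\kappa a^2+e^{\kappa'}b^2\ \ge\ a^2+b^2+\kappa a^2+\kappa'b^2\ \ge\ a^2+b^2+\gamma ab+\gamma^2(a^2+b^2).
\]
In the last step we applied AM--GM to one half of $\kappa a^2+\kappa'b^2$, and $\kappa,\kappa'\ge2\gamma^2$ to the other half. Since $12e^3<250$, summing over the pairs proves the claim.

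\paragraph{Conclusion.}
As $\Psi_0=1$ and $\phi_q(\emptyset)=2\gamma^2q$, we get $\E Z_q(\emptyset)^4\le e^{2\gamma^2q}$. By \eqref{eq:budget}, $\gamma^2q\le\frac1{64}$, and so $\E Z_q(\emptyset)^2\le e^{1/64}$. The total variation distance between the two transcript distributions is at most $\frac12\sqrt{e^{1/64}-1}<0.1$.
\end{proof}

\subsection{From planted partitions to networks: Proof of Theorem~\ref{thm:lower}}

Let $\rho=10^6\eps$, and let $k\ge2$ be the largest even integer not exceeding $\min\{n/32,\rho^{-2}\}$. Put
\[
\theta^2=\rho/\sqrt k\le1/k,\qquad M=\lceil(4\cdot10^5/\rho)^2\rceil,\qquad d=\rho/1000,\qquad\tau=8d\sqrt k\le\tfrac12 .
\]
Let $a_1,\dots,a_M\in\{\pm1\}^k$ be the rows of a null or planted instance on $K_{M,k}$. In the planted case, let $v\in\{\pm1\}^k$ be the hidden signs of the columns. Let $a'_1,\dots,a'_M\in\{\pm1\}^k$ be independent and uniform. For $z\in\R^k$ define
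\[
P(z)=\tfrac1M\sum_j\relu\ip{a_j}z,\qquad P'(z)=\tfrac1M\sum_j\relu\ip{a'_j}z,\qquad G=(1-\tau)P-P'.
\]

\begin{lemma}\label{lem:G}
With probability at least $0.98$, we have $G(z)\le0$ for all $z$ in the null case, and $G(v)\ge\rho/100$ in the planted case.
\end{lemma}

\begin{proof}
In the planted case, condition on $v$. In both cases the rows are then independent, identically distributed and symmetric. Symmetrization and contraction give $\E\sup_{\|z\|_2\le1}|P(z)-\E P(z)|\le4/\sqrt M\le d/100$, and likewise for $P'$. So with probability $0.98$ both $P(z)$ and $P'(z)$ are within $d\|z\|_2$ of their means, for all $z$. Assume this.

Let $\psi(z)=\E P'(z)=\frac12\E|\ip{a'_1}z|$. By Khintchine's inequality, $\|z\|_2/(4\sqrt k)\le\psi(z)\le\|z\|_2/(2\sqrt k)$. In the null case, $G(z)\le-\tau\psi(z)+2d\|z\|_2\le0$.

For the planted case, let $f(\theta)$ be the expected absolute value of a sum of $k$ independent signs with mean $\theta$. Then $\E P(v)=f(\theta)/2k$ and $\psi(v)=f(0)/2k$. The function $f$ is even. If $S'$ is the sum of $k-2$ of the signs, then for $\theta^2\le1/k$,
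\begin{align*}
f''(\theta)&=\tfrac{k(k-1)}4\,\E\big[|S'+2|+|S'-2|-2|S'|\big]=k(k-1)\Pr[S'=0]\\
&=k(k-1)\binom{k-2}{k/2-1}2^{-(k-2)}(1-\theta^2)^{k/2-1}\ \ge\ \frac{k^2}2\cdot\frac1{\sqrt{2k}}\cdot\frac12 .
\end{align*}
Hence $f(\theta)-f(0)\ge\theta^2k^{3/2}/12$, that is, $\E P(v)\ge\psi(v)+\rho/24$. Since $\tau\psi(v)\le4d$, we obtain $G(v)\ge\rho/48-6d\ge\rho/100$.
\end{proof}

We now realize $G$ by a network. Take $2k$ disjoint blocks $I_i^\pm$ of $B=\lfloor n/32k\rfloor$ inputs each. Let $z_i(x)$ be the average of $x$ over $I_i^+$ minus its average over $I_i^-$. For each row $a$ among the $a_j$ and $a'_j$, use $R=\lfloor(m-1)/2M\rfloor\ge1$ hidden nodes with weight $\pm a(i)$ on $I_i^\pm$. Their output weight is $1-\tau$ for the rows $a_j$, and $-1$ for the rows $a'_j$. One further node has all incoming weights $1$ and output weight $-1$. All other weights are $0$, and all $r$ outputs are identical. Then
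\[
F(x)=\frac{RM}m\cdot\frac{Bk}n\cdot G(z(x))-\frac{\|x\|_1}m,\qquad \frac{RM}m\ge\frac18,\qquad\frac{Bk}n\ge\frac1{64}.
\]

Assume the event of Lemma~\ref{lem:G}. In the null case $F(x)<0$ for all $x\neq0$, so the network computes $\bb$. In the planted case, a uniform input has $z(x)=v$ with probability $2^{-2kB}\ge2^{-n/16}>\delta$. For such inputs $F(x)\ge\rho/51200-1/m>4\eps$, so the network is far by \eqref{eq:far}.

A query to the network needs at most one query to the instance on $K_{M,k}$. Thus a tester distinguishes the two distributions with advantage greater than $0.1$. Since $\theta^4kM=\rho^2M=O(1)$, Lemma~\ref{lem:spike} shows that it makes $\Omega(\theta^{-4})=\Omega(k/\rho^2)$ queries. \qed

\subsection{A lower bound for large $\delta$}

\begin{lemma}\label{lem:log}
For $\eps\le\eps_0$ and $\delta\le\frac12$ we have $Q(\eps,\delta)=\Omega(\eps^{-2}\ln\frac1\eps)$, and likewise for the OR-function.
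\end{lemma}

\begin{proof}
Let $\rho=200\eps$ and $L=\lfloor\log_2(1/8\rho)\rfloor$. Let $\mu_0$ put mass $\frac12$ on $0$ and mass $\frac1{2L}$ on each pair $\{\pm2^{-l}\}$, $1\le l\le L$. Obtain $\mu_1$ by moving mass $\rho2^l/L$ from $0$ to the $l$th pair, for every $l$. The mass of a pair is always split evenly. Then $\mu_1(0)\ge\frac14$ and $\E_{\mu_1}\relu(b)-\E_{\mu_0}\relu(b)=\rho/2$. A \emph{$\mu$-row} is obtained by drawing $b\sim\mu$ and then $n$ independent signs with mean $b$.

Split the hidden layer into three equal groups. In case $i\in\{0,1\}$, the first group has independent $\mu_i$-rows and output weights $1$. The second has independent $\mu_0$-rows and output weights $-1$. The third has all-ones rows and output weights $-\eps$. Fix a large $n$ and let $m\to\infty$, so that $F(x)\to\E F(x)$ in probability for all $2^n$ inputs at once. In case $0$, $\E F(x)=-\eps\|x\|_1/3<0$ for $x\ne0$. In case $1$,
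\[
3\,\E F(x)\ge(\rho/2-\eps)\|x\|_1-2/\sqrt n>12\eps\qquad\text{whenever }\|x\|_1>\tfrac14 .
\]
So with probability $1-o(1)$ the network is correct in case $0$, and far in case $1$ by \eqref{eq:far}.

Fix a deterministic tester with $q$ queries and reveal the last two groups to it. The entries of a row are exchangeable, so we may assume that each row is read from left to right. Let $p_i(H)$ be the probability that a $\mu_i$-row starts with the string $H$. If $H_j$ is the string read from row $j$, the Kullback--Leibler divergence of the transcripts is
\begin{equation}\label{eq:kl}
\sum_j\E_0\ln\frac{p_0(H_j)}{p_1(H_j)} .
\end{equation}
Fix $j$ and condition on all other rows. The length $N$ of $H_j$ is then a bounded stopping time for row $j$. We claim that the $j$th term is $O(\rho^2\E_0N/L)$. Summing, \eqref{eq:kl} is then $O(\rho^2q/L)$, and Pinsker's inequality proves the lemma.

Let $\E_*$ refer to fair signs. Let $\Lambda_l$ be the likelihood ratio of the stopped string under a mean drawn from $\{\pm2^{-l}\}$, relative to fair signs. Then
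\[
2^N(p_1-p_0)=\frac\rho L\sum_l2^l(\Lambda_l-1),\qquad 2^Np_1\ge\frac1{4L}\sum_l(1+\Lambda_l).
\]
By Cauchy--Schwarz, the $j$th term is at most
\begin{equation}\label{eq:chi}
\sum_H\frac{(p_0(H)-p_1(H))^2}{p_1(H)}\le\frac{4\rho^2}L\sum_l4^l\,\E_*\frac{(\Lambda_l-1)^2}{1+\Lambda_l}.
\end{equation}

Fix $l$ and let $b=2^{-l}$. If $S_k$ is the sum of the first $k$ signs, the likelihood ratio at time $k$ is the martingale $\Lambda(k)=(1-b^2)^{k/2}\cosh(S_k\operatorname{artanh}b)$. Let $\tau$ be the first $k$ with $k=N$, $k=b^{-2}$ or $|S_k|=b^{-1}$, and put $U=b^2(\tau+S_\tau^2)$. Then $\Lambda(\tau)=O(1)$ and $|\Lambda(\tau)-1|=O(U)$. Moreover, $U\ge1$ if $\tau<N$. On that event we bound the fraction in \eqref{eq:chi} by $1+\Lambda(N)$ and apply optional stopping. Together with $\E_*S_\tau^4=O(\E_*\tau^2)$, this gives
\[
\E_*\frac{(\Lambda_l-1)^2}{1+\Lambda_l}=O(\E_*U^2)=O(b^4\E_*\tau^2)=O(\E_*\min\{1,b^4N^2\}).
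\]
Finally, $\sum_l\min\{4^l,4^{-l}N^2\}=O(N)$, and $\E_*N\le2\E_0N$ because $\mu_0(0)=\frac12$. The claim follows from \eqref{eq:chi}.
\end{proof}

\subsection{Completing the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:maxcut}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are in Section~\ref{sec:quartic} and Lemma~\ref{lem:fast}. For the lower bound let $n=\lceil16\ln(1/\delta)\rceil$. If $n\ge64$, then $\delta\le e^{-n/20}$, and Theorem~\ref{thm:lower} gives $\Omega(\eps^{-2}\min\{\ln\frac1\delta,\eps^{-2}\})$. If $n<64$, then $\ln\frac1\delta=O(1)$. In both cases we combine this with Lemma~\ref{lem:log}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maxcut}]
Let $N=\lfloor(10\eps)^{-2}\rfloor$ and $\theta=20/\sqrt N$. From an instance on $K_N$, form the graph of the edges with $Y_e=-1$. In the null case, Hoeffding's inequality and a union bound show that every cut has at most $N^2/8+N^{3/2}/2$ edges, except with probability $2^Ne^{-2N}$. In the planted case the hidden cut has at least $(1+\theta)N^2/8-O(N)$ edges with probability $0.99$. The gap is at least $N^{3/2}$.

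Replace each vertex by $B=\lfloor n/N\rfloor$ non-adjacent copies and pad with isolated vertices. Some maximum cut keeps all copies of each vertex together, so the gap becomes $B^2N^{3/2}\ge n^2/(4\sqrt N)>2\eps n^2$. Now apply Lemma~\ref{lem:spike}.
\end{proof}

\section{ReLU networks with \emph{multiple layers and outputs}}\label{sec:deep}

We prove Theorem~\ref{thm:deep}. Put $\rho=\eps/(20\ell)$ and $\eta=(\rho/2)^\ell/12$. Choose $C_\ell$ so that all hidden layers have at least $(100\ell/\eta)^2$ nodes. Write $h=h_\ell$ and $m=m_\ell$. The \emph{cost} of output $i$ is
\[
c_i=\min\{c\ge0:\ \ip{w_i-c\one}{h(x)}\le\eta\text{ for all }x\in\{0,1\}^n\}\in[0,1].
\]

\subsection{If $(\eps,\delta)$-far then the average cost is large}

\begin{lemma}\label{lem:repair}
If the network is $(\eps,\delta)$-far, then $\frac1r\sum_ic_i>\rho$.
\end{lemma}

\begin{proof}
Assume that the average is at most $\rho$. Mark every hidden node independently with probability $\rho$, and modify the network as follows.
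\begin{itemize}
\item Set all weights into marked nodes to $1$.
\item Set the weights from marked nodes to unmarked hidden nodes to $0$, and those from marked nodes to outputs to $-1$.
\item For every unmarked node $j$ of layer $\ell$ and every $i$, set $w_{ij}$ to $-1$ independently with probability $c_i/(1+c_i)$.
\end{itemize}
With probability at least $0.9$, every hidden layer has at least a $\rho/2$-fraction of marked nodes. The marked nodes then contribute at most $-(\rho/2)^\ell\|x\|_1$ to each output. This is less than $-3\eta$ if $\|x\|_1>\frac14$.

Let $h'(x)$ be the activations of layer $\ell$ in the original network after the marked nodes of layers $1,\dots,\ell-1$ are silenced. To compare it with $h$, first multiply the activations of each of these layers by $1-\rho$. Then replace these multipliers by the indicators of being unmarked, one layer at a time, starting with layer $1$. Lemma~\ref{lem:sample}(b) bounds the effect of each step on the next layer, and later layers do not increase it. By Markov's inequality, with probability at least $0.9$,
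\begin{equation}\label{eq:drop}
\max_x\|h'(x)-(1-\rho)^{\ell-1}h(x)\|_1\le\eta .
\end{equation}

Let $\xi_{ij}$ be the new value of $w_{ij}$ if $j$ is unmarked, and $0$ otherwise. The unmarked nodes contribute $\ip{\xi_i}{h'(x)}$ to output $i$. We have $\E\xi_i=\frac{1-\rho}{1+c_i}(w_i-c_i\one)$, so \eqref{eq:drop} implies $\ip{\E\xi_i}{h'(x)}\le2\eta$. Let $R_i=\max_x|\ip{\xi_i-\E\xi_i}{h'(x)}|$, and condition on the marks below layer $\ell$. Lemma~\ref{lem:sample}(b) gives $\E R_i\le\eta/2$. Each $\xi_{ij}$ differs from $w_{ij}$ with probability at most $p_i=\rho+c_i$, so the Efron--Stein inequality gives $\operatorname{Var}R_i\le4p_i/m$. Hence $\Pr[R_i>\eta]\le16p_i/(m\eta^2)\le p_i$. For every $i$ with $R_i>\eta$, we finally set all of $w_i$ to $-1$.

On the two good events, all output values are now negative whenever $\|x\|_1>\frac14$. The expected fraction of changed entries is at most $2\rho$ in each of $W_0,\dots,W_{\ell-1}$, and at most $\frac2r\sum_ip_i\le4\rho$ in $W_\ell$. So some fraction exceeds $\eps$ with probability at most $(2\ell+4)\rho/\eps\le0.3$. With positive probability we obtain an $\eps$-modification that errs on at most an $e^{-n/8}$-fraction of the inputs, a contradiction.
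\end{proof}

\subsection{The tester}

Let $t=\lceil(4000\ell/\eta)^2\rceil$. Sample $\min\{t,n\}$ inputs without replacement, and $t$ nodes of each hidden layer with replacement. Define $\hat c_i$ like $c_i$, but with all averages taken over the samples and with $\eta/2$ in place of $\eta$. Sample $\lceil100/\rho\rceil$ outputs with replacement. \textbf{Reject} if and only if the mean of their $\hat c_i$ is at least $\rho/4$. This takes $O(\ell t^2+t/\rho)=O_\ell(\eps^{-4\ell})$ queries.

Let $h^S(x)$ be the activations of all nodes of layer $\ell$ when only the inputs are sampled. Let $g(x)$ be their activations when layers $0,\dots,\ell-1$ are sampled. Applying Lemma~\ref{lem:sample}(a) to layers $1,\dots,\ell-1$ in turn, and the variance bound to the input layer, we get
\begin{equation}\label{eq:hybrid}
\E\max_x\|g(x)-h^S(x)\|_1\le\frac{8(\ell-1)}{\sqrt t},\qquad
\E\|h^S(x)-h(x)\|_1\le\frac1{\sqrt t}\quad\text{for each }x .
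\end{equation}

\subsection{If $(\eps,\delta)$-far then we reject}

If $c_i>0$, there is an input $x$ with $\ip{w_i-c_i\one}{h(x)}=\eta$. By \eqref{eq:hybrid} and Lemma~\ref{lem:sample}(a), the sampled version of this quantity has expected error at most $18\ell/\sqrt t$. So with probability $0.99$ it exceeds $\eta/2$, and then $\hat c_i\ge c_i$. By Markov's inequality and Lemma~\ref{lem:repair}, with probability $0.98$ the mean $\mu$ of all $\hat c_i$ exceeds $\rho/2$. As $\hat c_i\in[0,1]$, Chebyshev's inequality shows that the mean over the sampled outputs is below $\mu/2$ with probability at most $4\rho/(100\mu)\le0.08$.

\subsection{If the network computes $\bb$ then we accept}

As in Section~\ref{sec:quartic}, $h^S(x)$ is a positive multiple of $h(x_S)$, so $\ip{w_i}{h^S(x)}\le0$. By \eqref{eq:hybrid}, with probability $0.99$ we have $\ip{w_i}{g(x)}\le\eta/4$ for all $i$ and $x$. Condition on samples of layers $0,\dots,\ell-1$ for which this holds.

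Fix $i$ and $c\in(0,1]$, and write $w=w_i$. Let $J_1,\dots,J_t$ be the sample of layer $\ell$. If $\hat c_i>c$, then
\[
Y:=\max_x\sum_k\big[(w_{J_k}-c)g_{J_k}(x)-\ip w{g(x)}\big]>t\eta/4 .
\]
Put $f_j=(w_j-c/2)g_j$. For an independent copy $J'_k$ of $J_k$, the $k$th summand is the mean over $J'_k$ of $f_{J_k}-f_{J'_k}-\frac c2(g_{J_k}+g_{J'_k})$. Apply Jensen's inequality, swap $J_k$ and $J'_k$ at random, and apply Cauchy--Schwarz. With $\nu=c/36$ this gives
\[
\E e^{\nu Y}\le\E\exp\max_x\sum_k\big[2\nu\sigma_kf_{J_k}(x)-\nu c\,g_{J_k}(x)\big].
\]
Since $f_j^2\le\frac94g_j$, we have $4(2\nu f_j)^2\le\nu cg_j$. So Maurey's inequality \eqref{eq:maurey} applies for fixed $J_1,\dots,J_t$. With contraction and \eqref{eq:rad}, it bounds the right side by $e^{3\nu\sqrt t}$. Therefore
\[
\Pr[\hat c_i>c]\le e^{-\nu(t\eta/4-3\sqrt t)}\le e^{-ct\eta/288}.
\]
Integrating over $c$ gives $\E\hat c_i\le288/(t\eta)\le\rho/100$. By Markov's inequality, the tester rejects with conditional probability at most $0.04$. This proves Theorem~\ref{thm:deep}. \qed

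\section{\emph{Multiple hidden layers}: The exponent grows with the depth}\label{sec:deeplower}

We prove Theorem~\ref{thm:deeplower}. In this section implied constants may depend on $\ell$. Let $\nu=\sqrt\eps$ and $\omega=\nu^{\ell-1}$. Let $d$ be the largest integer with $d^22^{d/2}\le c/\omega$, for a small constant $c$, and put $K=2^d$. Then $d=\Theta(\ln\frac1\eps)$, and it suffices to prove a bound of $\Omega(\sqrt K)$. Let $n$ be a sufficiently large multiple of $480Kd(d+1)$. We allow weights in $[-96,96]$, since dividing all weights by $96$ does not change the Boolean function.

\subsection{The construction}

Take disjoint input blocks $X_0,X_1^\pm,X_2^\pm$ of size $n/96$ and $P_1,\dots,P_d$ of size $n/(96d)$. A bar denotes the average of the input over a block. The other $15n/16$ inputs have zero weights.

\paragraph{Layer 1.}
There are five equal groups. For $i=1,2$, the nodes of group $(i,\pm)$ compute $\relu(\bar X_i^\pm)$. Let $u_i$ be twice the average activation of $(i,+)$ minus twice that of $(i,-)$.

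The fifth group consists of $2K$ equal \emph{cells}, each labeled by a set $S\subseteq[d]$ and a sign $s$. A cell has equal parts $k=-1,0,\dots,d-1$, and the nodes of part $k$ compute $\relu(\frac1d(\sum_{i\in S}\bar P_i-k\bar X_0))$. Put $\alpha_{-1}=1$, $\alpha_0=-3$ and $\alpha_k=4(-1)^{k+1}$ for $k\ge1$. Then
\[
\sum_k\alpha_k\relu(a-k)=(-1)^a\qquad\text{for }a\in\{0,\dots,d\}.
\]
Let $z$ be the average over the fifth group of $s\alpha_k$ times the activation. Let $u_3=u_1+u_2+z$ and $y^{(1)}=(u_1,u_2,u_3)$.

\paragraph{Later layers.}
Each layer $k$ with $2\le k\le\ell-1$ has six equal groups $(i,\pm)$, $i=1,2,3$, whose nodes compute $\relu(\pm y_i^{(k-1)})$. Let $y_i^{(k)}$ be the average activation of $(i,+)$ minus that of $(i,-)$, and let $y=y^{(\ell-1)}$. The two halves of layer $\ell$ compute $\relu(\pm(y_3-y_1-y_2))$, and the output weights are $2$. Thus $F=|y_3-y_1-y_2|=|z|$.

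\paragraph{The two distributions.}
Assign each $S\subseteq[d]$ to two cells, uniformly at random, and draw independent uniform signs $s_S$. Under $\mathcal N_0$ the two cells get the signs $s_S$ and $-s_S$. Then $z$ vanishes identically and the network computes the $0$-function. Under $\mathcal N_1$ both cells get $s_S$.

Every weight depends on the label of at most one cell. The labels seen are identically distributed until two cells with the same $S$ have been inspected. With $q\le\sqrt K/10$ queries this happens with probability at most $q^2/(2K-q)\le0.01$. It remains to show that a network from $\mathcal N_1$ is far with probability $0.99$.

\subsection{Analyzing distribution $\mathcal N_1$}

For $t\in[-1,1]^2$ and $p\in\{0,1\}^d$, let $x(t,p)\in[0,1]^n$ equal $(2\pm t_i)/4$ on $X_i^\pm$, $1$ on $X_0$, $p_i$ on $P_i$, and $\frac12$ elsewhere. On this input the unmodified network has $u_1=t_1$, $u_2=t_2$, and
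\[
z=z_0(p):=\frac1{d(d+1)K}\sum_Ss_S\chi_S(p),\qquad\text{where }\chi_S(p)=(-1)^{\sum_{i\in S}p_i}.
\]

Suppose that some $\eps$-modification, with output value $F'$, errs on at most a $\delta$-fraction of the inputs. Then
\begin{equation}\label{eq:small}
F'(x(t,p))\le\omega\qquad\text{for all }t,p.
\end{equation}
Indeed, rounding the coordinates of $x(t,p)$ independently changes $F'$ by $O(1/\sqrt n)\le\omega/2$ in expectation. If \eqref{eq:small} failed, the rounded input would have $F'>0$ with probability at least $\frac12$. Fixing the bits in the blocks suitably, we would get errors on a $2^{-n/16-1}>\delta$ fraction of the inputs.

From now on, $u$, $z$ and $y^{(k)}$ denote the same linear combinations as before, applied to the activations $h_k$ of the \emph{modified} network. Let $E_j$ be the change in the incoming weights of node $j$, and let $\eps_j=\|E_j\|_1$. In every layer the $\eps_j$ average to $O(\eps)$. The value entering node $j$ of layer $k$ is its original formula plus the \emph{injection} $e_j=\ip{E_j}{h_{k-1}}$. By Cauchy--Schwarz, the injections $e^{(k)}$ of layer $k$ satisfy $\|e^{(k)}\|_2=O(\nu\|h_{k-1}\|_2)$.

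\paragraph{Step 1: The check survives.}
For $2\le k\le\ell-1$ we have $|y^{(k)}-y^{(k-1)}|=O(\|e^{(k)}\|_2)$, and hence $\|h_k\|_2=O(|y^{(k)}|+\|e^{(k)}\|_2)$. We claim that $\|e^{(k)}\|_2=O(\nu|y^{(k)}|+\nu^{k-1})$ for these $k$. This is clear for $k=2$. In the induction step,
\[
\|e^{(k+1)}\|_2=O(\nu|y^{(k)}|+\nu^k)=O(\nu|y^{(k+1)}|+\nu\|e^{(k+1)}\|_2+\nu^k),
\]
and the middle term can be absorbed on the left. It follows that $\|e^{(\ell)}\|_2=O(\nu|y|+\omega)$. The change of the output weights contributes $O(\nu\|h_\ell\|_2)=O(\nu|y|+\omega)$. With \eqref{eq:small} we conclude that
\begin{equation}\label{eq:check}
|y_3-y_1-y_2|=O(\nu|y|+\omega)\qquad\text{for all }t,p .
\end{equation}

\paragraph{Step 2: Small numbers are transmitted faithfully.}
Fix $p$. Let $e(t)$ collect the injections of layers $2,\dots,\ell-1$, normed by the sum of the layer norms. Then $y_i(t)=\Phi_i(u_i(t),e(t))$, where $\Phi_i(v,e)$ is the result of passing the number $v$ through the groups $(i,\pm)$ with injections $e$. The map $\Phi_i$ is $O(1)$-Lipschitz, and $\Phi_i(v,0)=v$.

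Both $e(t)$ and $u(t)-(t_1,t_2,t_1+t_2+z_0(p))$ have size $O(\nu)$ and are $O(\nu)$-Lipschitz in $t$. For $e$ this follows from Cauchy--Schwarz. For $u$, we check that the deviation of node $j$ of layer $1$ from its unmodified activation has size and Lipschitz constant $O(\eps_j)$. In the fifth group, the original formula does not depend on $t$. In the other groups the original value is at least $\frac14$. So the deviation equals $e_j$ if $\eps_j\le\frac14$, and otherwise the trivial bound $O(1)$ is $O(\eps_j)$.

Thus the continuous map $t\mapsto t-(y_1(t),y_2(t))$ has values of size $O(\nu)$. By Brouwer's theorem there is $t^*=O(\nu)$ with $y_1(t^*)=y_2(t^*)=0$. By \eqref{eq:check}, $y_3(t^*)=O(\omega)$. Let $u^*=u(t^*)$, $e^*=e(t^*)$ and $f_i(s)=\Phi_i(u_i^*+s,e^*)$. Then $f_i(0)=O(\omega)$ and $f_i(s)=u_i^*+s+O(\nu)$. Therefore $u_i^*=O(\nu)$ and $f_i(s)=s+O(\nu)$.

For $|s_1|,|s_2|\le\frac12$ put $s_3=s_1+s_2$ and $\bar s=|s_1|+|s_2|$. The Lipschitz bounds give
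\begin{equation}\label{eq:freeze}
y_i(t^*+(s_1,s_2))=f_i(s_i)+O(\nu\bar s).
\end{equation}
The left side is $O(\bar s+\omega)$, so \eqref{eq:check} yields $f_3(s_1+s_2)=f_1(s_1)+f_2(s_2)+O(\nu\bar s+\omega)$.

We now use the doubling argument of Hyers \cite{Hy41}. For $|s|\le\frac12$, substitute $(s,0)$, $(0,s)$ and $(s,s)$. This shows that $f_1(s)$, $f_2(s)$ and $\frac12f_3(2s)$ all equal $f_3(s)+O(\nu|s|+\omega)$. If $|s|\ge\omega$, double $s$ a total of $k=O(\ln\frac1\eps)$ times, until $2^k|s|\in(\frac12,1]$. Then $f_3(s)=2^{-k}f_3(2^ks)+O(k\nu|s|+\omega)$ and $f_3(2^ks)=2^ks+O(\nu)$. With $\mu=\nu\ln\frac1\eps$ we obtain
\begin{equation}\label{eq:linear}
f_i(s)=s+O(\mu|s|+\omega)\qquad\text{for }|s|\le\tfrac12,\ i=1,2,3 .
\end{equation}
For $|s|<\omega$ this follows directly from the Lipschitz property.

\paragraph{Step 3: Recovering $z$ from the injections.}
Starting from $t=0$, apply $t\leftarrow t-(y_1(t),y_2(t))$ a total of $\ell$ times, and call the result $\hat t$. By \eqref{eq:freeze} and \eqref{eq:linear}, each step turns a distance $a$ from $t^*$ into $O(\mu a+\omega)$. As $\mu^\ell\le\omega$, we get $\hat t=t^*+O(\omega)$. Let $\hat e=e(\hat t)$, so that $\hat e=e^*+O(\omega)$.

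Next, starting from $v_i=0$, apply $v_i\leftarrow v_i-\Phi_i(v_i,\hat e)$ a total of $\ell$ times. Since $\Phi_i(v,\hat e)=f_i(v-u_i^*)+O(\omega)$, the same reasoning gives $v_i=u_i^*+O(\omega)=u_i(\hat t)+O(\omega)$. Hence, for every $p$,
\begin{equation}\label{eq:recover}
z(\hat t(p),p)=v_3(p)-v_1(p)-v_2(p)+O(\omega).
\end{equation}

\paragraph{Step 4: The recovered function is simple.}
We define classes of functions on $\{0,1\}^d$ that do not depend on the network. Let $\mathcal C_0$ be the convex hull of $\pm1,\pm p_1,\dots,\pm p_d$. Let $\mathcal C_{k+1}$ be the convex hull of $\mathcal C_k$ and of the functions $\pm\relu(f)$, $f\in\mathcal C_k$. Call a function \emph{$a$-simple} if it lies in $O(a)\cdot\mathcal C_{O(1)}$. The parameter $a$ is additive under sums, averages under averages, and is preserved by $\relu$.

The coordinates of $\hat t(p)$, and all activations on the input $x(\hat t(p),p)$, arise from $1,p_1,\dots,p_d$ in $O(\ell^2)$ rounds of bounded linear combinations and $\relu$. So they are $1$-simple, and the injection $\hat e_j$ of any node $j$ on this input is $\eps_j$-simple. The $v_i$ are computed from $0$ and the injections alone. Since the $\eps_j$ average to $O(\eps)$ in every group, the $v_i$ are $\eps$-simple.

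For a node $j$ of the fifth group, the original formula $a=a(p)$ is $1$-simple and takes values in $\frac1d\mathbb Z$. Also $|\hat e_j|\le\eps_j$. With $\beta=\min\{1,d\eps_j\}$ we have
\[
\relu(a+\hat e_j)-\relu(a)=\relu(\beta a+\hat e_j)-\relu(\beta a).
\]
Indeed, if $\beta<1$ and $a\ne0$, then $|\hat e_j|\le\beta|a|$, so both sides equal $\hat e_j$ for $a>0$ and $0$ for $a<0$. The remaining cases are trivial. The right side is $d\eps_j$-simple, so $z(\hat t(p),p)-z_0(p)$ is $d\eps$-simple. By \eqref{eq:recover}, \emph{$z_0$ is uniformly within $O(\omega)$ of a $d\eps$-simple function.}

\paragraph{Step 5: A random $z_0$ is not simple.}
Generate the signs as $s_S=\operatorname{sgn}\gamma_S$, with independent standard Gaussians $\gamma_S$. By orthogonality, the values $g(p)=K^{-1/2}\sum_S\gamma_S\chi_S(p)$ are independent standard Gaussians too. With probability $1-o(1)$ as $\eps\to0$,
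\[
\sum_pg(p)z_0(p)=\frac{\sum_S|\gamma_S|}{d(d+1)\sqrt K}\ge\frac{\sqrt K}{4d^2}.
\]
On the other hand, $\E\sup_{f\in\mathcal C_k}\sum_pg(p)f(p)\le3^k(d+1)\sqrt K$. For $k=0$ this is immediate. The induction step follows from contraction, since each class contains $0$. So if the conclusion of Step 4 holds, then $\sum_pg(p)z_0(p)$ is at most a fixed non-negative function of $g$ with mean $O(\eps d^2\sqrt K+\omega K)$. By Markov's inequality, the network fails to be far with probability at most
\[
o(1)+O(\eps d^4+\omega d^2\sqrt K)\le0.01,
\]
when $c$ and $\eps$ are small enough. This proves Theorem~\ref{thm:deeplower}. \qed

\section{Conclusions}

For one hidden layer and one output, the size-independent query complexity of testing the $0$-function and the OR-function is now known up to a constant factor in both $\eps$ and $\delta$. For exponentially small $\delta$, additional outputs do not increase it. Our bounds concern queries only: the $O(\eps^{-4})$ tester enumerates all assignments to the sampled inputs. Three questions remain.
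\begin{itemize}
\item What is the exact exponent for $\ell\ge2$? For $\ell\ge3$ we show only that it lies between $(\ell-1)/2$ and $4\ell$.
\item How far can the width assumption of Theorem~\ref{thm:deep} be weakened?
\item Is the factor $\ln(1/\lambda)$ for error probability $\lambda$ necessary?
\end{itemize}

\appendix
\section{Concentration bounds}\label{app}

Here $\sigma_1,\dots,\sigma_t$ are independent uniform signs, $T\subseteq\R^t$ is bounded, and $|\cdot|$ is the unnormalized Euclidean norm.

\paragraph{Symmetrization and contraction \cite{LT91,BLM13}.}
For independent bounded random functions $f_j$,
\[
\E\sup_x\sum_j(f_j(x)-\E f_j(x))\le2\,\E\sup_x\sum_j\sigma_jf_j(x).
\]
For $1$-Lipschitz functions $\varphi_j$,
\[
\E\sup_{z\in T}\sum_j\sigma_j\varphi_j(z_j)\le\E\sup_{z\in T}\sum_j\sigma_jz_j .
\]
The latter also holds for Gaussian multipliers, by conditioning on their absolute values. When we bound absolute deviations, we add the zero function to the class and sum the two one-sided bounds.

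\paragraph{Maurey's inequality \cite{Mau91}.}
For convex $\varphi:\R^t\to\R$,
\[
\E\exp\Big(\inf_y\{\varphi(\sigma-y)+|y|^2/16\}\Big)\cdot\E e^{-\varphi(\sigma)}\le1 .
\]
For $\varphi(y)=\sup_{z\in T}y\cdot z$, the infimum is at least $\sup_{z\in T}(\sigma\cdot z-4|z|^2)$. Jensen's inequality then gives
\begin{equation}\label{eq:maurey}
\E\exp\sup_{z\in T}\big(\sigma\cdot z-4|z|^2\big)\le\exp\Big(\E\sup_{z\in T}\sigma\cdot z\Big).
\end{equation}

\paragraph{Other inequalities \cite{BLM13,Bur73}.}
\begin{itemize}
\item Hoeffding: the mean of $N$ independent variables in $[-1,1]$ exceeds its expectation by $u$ with probability at most $e^{-Nu^2/2}$.
\item Maximal inequality: $\E\max_{k\le N}|X_k|\le s\sqrt{2\ln(2N)}$ for centered subgaussian variables with variance proxy $s^2$.
\item Khintchine: $\E|\sigma\cdot z|\ge|z|/\sqrt3$.
\item Efron--Stein: for a function $R$ of independent variables, $\operatorname{Var}R\le\frac12\sum_j\E(R-R^{(j)})^2$, where $R^{(j)}$ resamples the $j$th variable.
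\item Burkholder: $\E S_\tau^4=O(\E\tau^2)$ for a simple random walk $S$ and a bounded stopping time $\tau$.
\end{itemize}

\end{document}
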